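\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{addendum}[lemma]{Addendum}

\begin{document}

\title[The Hilbert-Grunwald theorem]{An elementary proof of the Hilbert-Grunwald theorem for $S_n$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes and Legrand proved that a $\Qq$-cover of $\Pp^1$ of degree $n$ with geometric monodromy group $S_n$ specializes to number fields of degree $n$ with arbitrarily prescribed residue degrees at finitely many large primes. We give a short, self-contained proof. Twisted covers, good reduction and Weil's bound are all replaced by one auxiliary polynomial, which is obtained by linear algebra in characteristic $0$ and does not depend on the prime.
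\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the following theorem of D\`ebes and Legrand \cite[theorem 1 and corollary 4.1]{DL}.

\medskip
\noindent{\bf Theorem 1} (corollary \ref{cor:main})
{\it Suppose that the $\Qq$-cover $f:X\to\Pp^1$ has degree $n$ and geometric monodromy group $S_n$. Choose finitely many primes, large enough in terms of $f$, and a partition $\lambda_p$ of $n$ for each chosen prime $p$. Then infinitely many specializations of $f$ are number fields of degree $n$ in which each chosen $p$ is unramified, with residue degrees the parts of $\lambda_p$.}
\medskip

Corollary \ref{cor:main} is the precise form: the specialization points fill an arithmetic progression of controlled modulus, and the Galois closures have group $S_n$. The applications to PAC fields and Hurwitz spaces in \cite{DL} are not our subject.

Let $f$ be given by a polynomial $P(T,Y)$. The whole difficulty is to show that, for large $p$, every factorization type occurs among the polynomials $P(t,Y)$ with $t\in\Ff_p$. In \cite{DL}, which builds on \cite{DG}, this is done by twisting the Galois closure of $f$, proving that the twist has good reduction, and applying Weil's bound. The shortest route previously known to us combines the Bertini-Noether theorem with the Chebotarev theorem for function fields; see \cite{Fr}, \cite{Ek} and \cite[\S4.6]{Se} for arguments of this kind. It has the same three ingredients, since that Chebotarev theorem is itself proved by twisting and applying Weil's bound. This remains so in recent work such as \cite{BS}.

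We need none of the three. The idea is to compare the roots of $P(T^p,Y)$ with those of $P(T,Y)$ by Taylor expansion in $U=T^p-T$. Near a point $t\in\Ff_p$, the two sets of roots are matched by the Frobenius permutation at $t$. Given $\sigma\in S_n$, we construct a polynomial that vanishes to order at least $m$ for every matching except $\sigma$. If $\sigma$ never occurred, it would give a nonzero function with about $mp$ zeros and only about $(m-1)p$ poles on each sheet. Apart from this count, the proof uses only basic Galois theory, Hensel's lemma and the Chinese remainder theorem.

Counting the zeros of an auxiliary function of $T$ and $T^p$ is Stepanov's method \cite{St}. Schmidt \cite{Sc} and Bombieri \cite{Bo} used it to prove the Riemann hypothesis for curves, and from them we take the idea of getting a lower bound by bounding the complement. Contact conditions between a point and its Frobenius image are the basis of \cite{SV}, and the quadratic case has an elementary treatment in \cite{Za}. These works start from a curve over a finite field. What seems new here is to construct the polynomial once, in characteristic $0$, for all the unwanted permutations together. Its exact orders of vanishing then survive reduction modulo $p$. So no separate non-vanishing argument is needed in characteristic $p$, and we never have to know that the reduced curve is irreducible.

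The polynomial is constructed in \S\ref{sec:aux}, its zeros are counted in \S\ref{sec:prime}, and theorem 1 is deduced in \S\ref{ssec:HIT}. Our threshold for $p$ is computable from $P$, but it is not the numerical one given in an addendum in \cite{DL}. That addendum is recovered in \S\ref{ssec:constants}. There, and only there, we use good reduction and Weil's bound, as \cite{DL} does.

\section{The auxiliary polynomial}\label{sec:aux}

\subsection{Basic notation}\label{ssec:notation}
Fix $f$ as in theorem 1. The case $n=1$ is trivial, so assume $n\geq2$, and put $N=n!$.

\subsubsection{The cover and its specializations}
Choose a primitive element of $\Qq(X)/\Qq(T)$ that is integral over $\Zz[T]$. Let $P(T,Y)\in\Zz[T][Y]$ be its monic minimal polynomial and $\Delta\in\Zz[T]$ the discriminant of $P$. If $t_0\in\Qq$ and $\Delta(t_0)\neq0$, then $t_0$ is not a branch point, and the specialization of $f$ at $t_0$ is the algebra $\Qq[Y]/(P(t_0,Y))$.

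Let $y_1,\dots,y_n$ be the roots of $P$, let $R=\Zz[T,y_1,\dots,y_n]$, and let $L$ be the fraction field of $R$. The group $\operatorname{Gal}(L/\Qq(T))=S_n$ preserves $R$. The norm $\Nm(x)=\prod_{\rho\in S_n}\rho(x)$ of an element $x\in R$ lies in $\Zz[T]$ and is a multiple of $x$ in $R$.

The hypothesis on $f$ says that a primitive element of $L/\Qq(T)$ has an absolutely irreducible minimal polynomial. Such a polynomial stays irreducible over every field of constants. Hence
\begin{equation}\label{eq:group}
P(V,Y)\text{ has Galois group }S_n\text{ over }K(V)
\end{equation}
for every field $K$ of characteristic $0$ and every $V$ transcendental over $K$.

\subsubsection{Degrees}
The function $-\deg$ is a valuation of $\Qq(T)$. Extend it to $L$, keeping the notation. We have $\deg y_i\leq\deg_TP$, since otherwise $y_i^n$ would have larger degree than every other term of $P(T,y_i)$. Let $\mathcal M$ be the set of the $N$ monomials
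\[
Y_1^{a_1}\cdots Y_n^{a_n}\qquad(0\leq a_i\leq n-i),
\]
and put
\[
c=\tfrac12\,n(n-1)\deg_TP,\qquad m=cN+1 .
\]
A monomial of $\mathcal M$, evaluated at the $y_i$ in any order, has degree at most $c$.

\subsubsection{Taylor expansions}
Let $U$ be a new variable. The element $\frac{\partial P}{\partial Y}(T,y_i)$ divides $\Delta$ in $R$. So Hensel's lemma gives power series $\eta_1,\dots,\eta_n\in R[1/\Delta][[U]]$ with
\begin{equation}\label{eq:eta}
P(T+U,Y)=\prod_{i=1}^n(Y-\eta_i),\qquad \eta_i\equiv y_i \pmod U .
\end{equation}
For $\tau\in S_n$, write $\eta_\tau=(\eta_{\tau(1)},\dots,\eta_{\tau(n)})$.

\subsection{The auxiliary lemma}

\subsubsection{Statement}

\begin{lemma}\label{lem:aux}
For each $\sigma\in S_n$ there are a polynomial
\[
A(U,Y_1,\dots,Y_n)=\sum_{0\leq j<m-c}\ \sum_{M\in\mathcal M}a_{j,M}\,U^jM\qquad(a_{j,M}\in R)
\]
and a nonzero multiple $D\in\Zz[T]$ of $\Delta$ such that, for every $\tau\neq\sigma$,
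\[
A(U,\eta_\tau)=U^{m_\tau}\cdot\big(\text{a unit of }R[1/D][[U]]\big)\quad\text{with } m_\tau\geq m .
\]
\end{lemma}

\subsubsection{Proof}
The congruences $A(U,\eta_\tau)\equiv0\pmod{U^m}$, for $\tau\neq\sigma$, form a system of $(N-1)m$ homogeneous linear equations over $L$. The number of unknowns $a_{j,M}$ is $N(m-c)=(N-1)m+1$. Take a nonzero solution, and clear denominators so that it lies in $R$.

By \eqref{eq:group} with $K=L$ and $V=T+U$, the polynomial $P(T+U,Y)$ has Galois group $S_n$ over $L(U)$. So $\eta_{\tau(i)}$ has degree $n-i+1$ over $L(U,\eta_{\tau(1)},\dots,\eta_{\tau(i-1)})$. The $N$ series $M(\eta_\tau)$, $M\in\mathcal M$, are therefore linearly independent over $L(U)$, and $A(U,\eta_\tau)\neq0$.

The first nonzero coefficient of $A(U,\eta_\tau)$ is the quotient of some nonzero $x_\tau\in R$ by a power of $\Delta$. It becomes invertible in $R[1/D]$ if we take $D=\Delta\prod_{\tau\neq\sigma}\Nm(x_\tau)$. \qed

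\section{Varying the prime}\label{sec:prime}

\subsection{Finite fields}
The \emph{type} of a permutation is the list of its cycle lengths. The \emph{type} of a separable polynomial over $\Ff_p$ is the list of the degrees of its irreducible factors. Equivalently, it is the type of the permutation $\xi\mapsto\xi^p$ of its roots.

Fix $\sigma\in S_n$, and take $A$ and $D$ from lemma \ref{lem:aux}. Let $C\geq0$ bound the degrees of all the conjugates of the coefficients $a_{j,M}$. No prime has been chosen so far.

\begin{proposition}\label{prop:finite}
Let $p$ be a prime such that $D$ is nonzero modulo $p$. Then $P(t,Y)$ is separable and has the type of $\sigma$ for at least $(p-C)/m-\deg D$ elements $t\in\Ff_p$.
\end{proposition}

\begin{proof}
Put
\[
F=A(T^p-T,\,y_1^p,\dots,y_n^p)\in R,\qquad H=\Nm(F)\in\Zz[T].
\]
Each conjugate of $F$ has degree at most $C+p(m-c-1)+pc$, so
\begin{equation}\label{eq:degree}
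\deg H\leq N\big(C+p(m-1)\big).
\end{equation}
If $t\in\Ff_p$ and $D(t)\neq0$, then $P(t,Y)$ is separable, because $\Delta$ divides $D$. Call such a $t$ \emph{unwanted} if $P(t,Y)$ does not have the type of $\sigma$. We claim that
\begin{itemize}
\item[$(*)$] \emph{at each unwanted $t$, the reduction of $H$ modulo $p$ vanishes to a finite order, which is at least $Nm$.}
\end{itemize}

Let $t$ be unwanted and $\mathcal O=\overline\Ff_p[[T-t]]$. By Hensel's lemma, $P(T,Y)$ splits into linear factors over $\mathcal O$. As $R$ is integral over $\Zz[T]$, the natural map $\Zz[T]\to\mathcal O$ extends to a homomorphism from $R$ to an algebraic closure of the fraction field of $\mathcal O$. This homomorphism sends the $y_i$ to roots of $P$, so it takes its values in $\mathcal O$.

Let $\varphi:R\to\mathcal O$ be any such extension. Since $D$ is a unit of $\mathcal O$ and $T^p-T$ is a uniformizer, $\varphi$ extends further to
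\[
\varphi:R[1/D][[U]]\longrightarrow\mathcal O,\qquad U\longmapsto T^p-T .
\]
By \eqref{eq:eta}, the roots of $P(T^p,Y)$ in $\mathcal O$ are the $\varphi(\eta_i)$. Moreover $\varphi(\eta_i)$ and $\varphi(y_i)$ have the same constant term $\xi_i$, and $\xi_1,\dots,\xi_n$ are the $n$ distinct roots of $P(t,Y)$.

Raising the equation $P(T,\varphi(y_i))=0$ to the power $p$ shows that $\varphi(y_i)^p$ is also a root of $P(T^p,Y)$. Hence
\[
\varphi(y_i)^p=\varphi(\eta_{\tau(i)})
\]
for some index $\tau(i)$. Taking constant terms gives $\xi_i^p=\xi_{\tau(i)}$. So $\tau$ is a permutation with the type of $P(t,Y)$, and in particular $\tau\neq\sigma$. Lemma \ref{lem:aux} now gives
\[
\varphi(F)=\varphi\big(A(U,\eta_\tau)\big)=(T^p-T)^{m_\tau}\cdot(\text{a unit of }\mathcal O).
\]
Thus $\varphi(F)$ has finite order, at least $m$. The same applies to each of the $N$ extensions $\varphi\circ\rho:R\to\mathcal O$, $\rho\in S_n$. The reduction of $H$ is $\prod_\rho\varphi(\rho(F))$, so $(*)$ follows.

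If an unwanted point exists, $(*)$ shows that $H$ is nonzero modulo $p$. So in all cases, by $(*)$ and \eqref{eq:degree}, the number of unwanted points is at most
\[
\frac{C+p(m-1)}{m}=p-\frac{p-C}{m}.
\]
Removing them and the zeros of $D$ from $\Ff_p$ leaves at least $(p-C)/m-\deg D$ points.
\end{proof}

\subsection{$p$-adic fields}
Call a prime $p$ \emph{flexible} if, for each partition $\lambda$ of $n$, there is a residue class modulo $p$ with the following property. No integer $t_0$ in the class is a branch point, and the specialization of $f$ at such a $t_0$ becomes, over $\Qq_p$, a product of unramified extensions whose degrees are the parts of $\lambda$.

\begin{corollary}\label{cor:local}
Every sufficiently large prime is flexible.
\end{corollary}

\begin{proof}
There are finitely many $\lambda$, so fix one, and take $\sigma$ of type $\lambda$. Suppose that $D$ is nonzero modulo $p$ and that $p>C+m\deg D$. Proposition \ref{prop:finite} gives $t\in\Ff_p$ such that $P(t,Y)$ is separable of type $\lambda$. For any integer $t_0$ in the class $t$ we have $\Delta(t_0)\neq0$, and Hensel's lemma lifts the factorization of $P(t,Y)$ to a factorization of $P(t_0,Y)$ over $\Zz_p$. Each factor is monic and irreducible modulo $p$, so it defines an unramified extension of $\Qq_p$ of its own degree.
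\end{proof}

\section{Applications}

\subsection{The Hilbert-Grunwald theorem}\label{ssec:HIT}
It remains to apply the classical device of three auxiliary primes, which goes back to van der Waerden and is also used in \cite{DL}.

\begin{corollary}\label{cor:main}
There are positive integers $m_0$ and $\beta$, depending only on $f$, for which the following holds. Let $S$ be a finite set of primes $p>m_0$, each with a partition $\lambda_p$ of $n$, and put $B=\beta\prod_{p\in S}p$. Then there is an integer $b$ with $0\leq b<B$ such that, for every integer $t_0\equiv b\pmod B$,
\begin{itemize}
\item[(i)] $t_0$ is not a branch point, and the specialization of $f$ at $t_0$ is a field of degree $n$ whose Galois closure has group $S_n$;
\item[(ii)] each $p\in S$ is unramified in this field, and its residue degrees are the parts of $\lambda_p$.
\end{itemize}
These integers $t_0$ yield infinitely many non-isomorphic fields.
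\end{corollary}

\begin{proof}
Let $\beta$ be the product of three distinct flexible primes. By corollary \ref{cor:local}, we can take $m_0$ at least as large as these three and such that all primes $p>m_0$ are flexible. Assign to the three primes the partitions $(n)$, $(n-1,1)$ and $(2,1,\dots,1)$. Each prime dividing $B$ now has a partition, and hence a residue class given by flexibility. The Chinese remainder theorem merges these classes into one class $b$ modulo $B$.

Let $t_0\equiv b\pmod B$, and let $G\subset S_n$ be the image of the Galois action on the fiber $f^{-1}(t_0)$. The Frobenius elements at the three auxiliary primes are an $n$-cycle, an $(n-1)$-cycle and a transposition. The first two make $G$ doubly transitive. So $G$ contains all transpositions, and $G=S_n$. This proves (i), and (ii) holds by the choice of $b$.

Finally, suppose that finitely many of the fields are given. For each of them add a new prime to $S$, with a partition that differs from the list of its residue degrees in that field. This defines a subprogression on which none of the given fields occurs.
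\end{proof}

\subsection{The numerical constants}\label{ssec:constants}
The proof of theorem 1 is complete. We now recover the values of $m_0$ and $\beta$ stated in \cite{DL}. Let $r$ be the number of branch points of $f$. A prime $p$ is \emph{good} if $p>n$, no two branch points meet modulo $p$, and the prime ideal $p\Zz[T]$ is unramified in $L$ (no vertical ramification).

\begin{addendum}
If $S$ is required to consist of good primes, then $\beta$ can be the product of any three distinct good primes $\geq4r^2(n!)^2$, and $m_0$ can be any integer at least as large as these three. In particular, it suffices that the number of primes in $[4r^2(n!)^2,m_0]$ exceed the number of bad primes by at least three.
\end{addendum}

We quote two classical theorems.

\smallskip
\noindent\emph{Good reduction} (\cite[XIII]{SGA}, \cite[\S3]{Fu}, \cite{Be}). If $p$ is good, the normalization $\mathcal Z$ of $\Pp^1_{\Zz_p}$ in $L\Qq_p$ is smooth over $\Zz_p$ with geometrically irreducible fibers. Away from the closure of the branch locus, $\mathcal Z\to\Pp^1_{\Zz_p}$ is an \'etale $S_n$-torsor.

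\smallskip
\noindent\emph{Weil's bound} (see \cite{Bo}). A smooth projective geometrically irreducible curve of genus $g$ over $\Ff_p$ has at least $p+1-2g\sqrt p$ rational points.

\begin{proof}
By the proof of corollary \ref{cor:main}, it is enough to show that every good prime $p\geq4r^2N^2$ is flexible. The two fibers of $\mathcal Z$ have the same genus $g$, and the Riemann-Hurwitz formula gives $2g\leq rN$.

Let $\sigma\in S_n$. The geometric points $z$ of the special fiber with $\operatorname{Frob}(z)=\sigma(z)$ are the rational points of an $\Ff_p$-form of that curve. So their number is at least
\[
p+1-rN\sqrt p>p/2>(r+1)N .
\]
One of them therefore lies above a point $t\in\Ff_p$ that is not the reduction of a branch point. For every integer $t_0$ in the class $t$, the fiber of $\mathcal Z$ at $t_0$ is an \'etale $S_n$-torsor over $\Zz_p$ whose Frobenius is conjugate to $\sigma$. The fiber of $f$ is its quotient by $S_{n-1}$. It is thus unramified at $p$, with residue degrees the cycle lengths of $\sigma$.
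\end{proof}

\end{document}
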